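\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\srev}{\textnormal{\textsc{SRev}}}
\newcommand{\vcg}{\textnormal{\textsc{VCG}}}
\newcommand{\rev}{\textnormal{\textsc{Rev}}}
\newcommand{\drev}{\textnormal{\textsc{DRev}}}
\newcommand{\compB}{\textnormal{\textsc{Comp}}^{\mathrm{BIC}}}
\newcommand{\compD}{\textnormal{\textsc{Comp}}^{\mathrm{DSIC}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Settling the Competition Complexity of Additive Buyers\\
against Dominant-Strategy Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
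The competition complexity counts the extra bidders that separate second-price auctions need in order to match the revenue of an optimal auction. For $n$ additive bidders and $2\le m\le n$ independent regular items, Derakhshan, Ryu, Weinberg, and Xue proved a tight lower bound of $\Omega(\sqrt{nm})$. Their proof uses a randomized, Bayesian-truthful auction, and they ask what happens when the benchmark is the optimal dominant-strategy auction.

We show that $\Omega(\sqrt{nm})$ extra bidders are needed even against \emph{deterministic, dominant-strategy} auctions. More generally, for $\alpha$-strongly regular items the dominant-strategy competition complexity is $\Theta(\min\{\sqrt{nm},m/\alpha\})$, uniformly over $\alpha\in[0,1]$. For items with monotone hazard rate it is therefore $\Theta(m)$, while we show that the Bayesian competition complexity is still $\Theta(\sqrt{nm})$. We also find that the worst-case ratio between the optimal revenue and selling separately is $1+\Theta(\sqrt{m/n})$ for large $n/m$, and we reduce the best known upper bound on the number of extra bidders for regular items to about $\sqrt{\pi nm/2}+m$.
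\end{abstract}

\section{Introduction}

A seller with several items can try to find the revenue-optimal auction, which may be randomized and depends delicately on the prior. Alternatively, she can recruit more bidders and run a second-price auction on each item, which for additive bidders is the VCG mechanism. Bulow and Klemperer~\cite{BK96} showed that one extra bidder is enough for a single regular item. For several items, the number required is called the \emph{competition complexity}~\cite{EFFTW17}.

Consider $n$ additive bidders and $m\le n$ independent regular items. Beyhaghi and Weinberg~\cite{BW19} proved that $O(\sqrt{nm})$ extra bidders let VCG match the optimal Bayesian incentive compatible (BIC) auction. The main theorem of Derakhshan, Ryu, Weinberg, and Xue~\cite{DRWX24} is a matching lower bound. Their auction is randomized and is not dominant strategy incentive compatible (DSIC), and it beats selling separately by a factor of only $1+e^{-\Omega(\sqrt{n/m})}$. It remained possible that a seller who insists on dominant strategies needs far fewer bidders, and this is the first open problem in their paper.

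We resolve the problem, and do so for the whole scale of $\alpha$-strongly regular distributions, which runs from regular ($\alpha=0$) to monotone hazard rate (MHR, $\alpha=1$). Write $\compD_\alpha(n,m)$ and $\compB_\alpha(n,m)$ for the competition complexities against the two benchmarks, so that $\compD_\alpha\le\compB_\alpha$. We read $1/0$ as $\infty$.

\medskip
\noindent\textbf{Main Result:} For all $n\ge m\ge2$ and $\alpha\in[0,1]$,
\[
\compD_\alpha(n,m)=\Theta\big(\min\{\sqrt{nm},\ m/\alpha\}\big),
\]
with absolute implied constants. The lower bound uses i.i.d.\ items and a deterministic, DSIC, ex-post individually rational auction.
\medskip

The case $\alpha=0$ strengthens the main theorem of~\cite{DRWX24}: the $\Omega(\sqrt{nm})$ bound requires neither lotteries nor Bayesian incentives.

\subsection{Main Result: Technical Highlights}

\begin{itemize}
\item \emph{A different hard distribution.} Bundling two Equal Revenue items raises the revenue from a single bidder~\cite{HN17}. With many bidders, however, a cheap bundle is mostly bought by those who care about only one of its items, and the supply runs out. We add a large constant to the top $\Theta(1/\sqrt{nm})$ fraction of values, in a way that preserves regularity. A discounted pair then appeals only to bidders who are in or near that fraction for both items. There are $\Theta(m)$ such bidders in expectation, few enough to serve.

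\item \emph{Discounts that rarely leave an item unsold.} Under dominant strategies, a bidder's menu cannot depend on her own bid. She must be priced out of an item whenever a rival takes it at a discount, although the rival's choice depends on her bid. Pricing her out needlessly costs far more than a discount earns. We give a rule that is always feasible and is wasteful only when a further rare coincidence occurs.

\item \emph{An upper bound specific to DSIC auctions.} The benchmark of~\cite{EFFTW17} calls an item a bidder's favorite if her quantile for it is best. For DSIC auctions we can first divide each quantile by that of the best rival. Under strong regularity, only ratios below $e/\alpha$ matter, and the dependence on $n$ disappears.
\end{itemize}

\subsection{Results of Independent Interest}

\noindent\textbf{Independent Result I:} For $m\ge2$ and $n/m$ above an absolute constant, the worst-case ratio of the optimal revenue to the revenue of selling separately is $1+\Theta(\sqrt{m/n})$ (Corollary~\ref{cor:ratio}).
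\medskip

It was known that $n=O(m/\varepsilon^2)$ bidders make selling separately $(1-\varepsilon)$-optimal~\cite{FFR18,BW19}. Our instance shows that this is tight.

\medskip
\noindent\textbf{Independent Result II:} $\compB_1(n,m)=\Omega(\sqrt{nm})$ for all $n\ge m\ge2$ (Theorem~\ref{thm:bicmhr}).
\medskip

Thus the theorem of~\cite{DRWX24} survives restricting the auction to be DSIC, and survives restricting the items to be MHR, but fails under both restrictions together. For two MHR items, seven extra bidders always suffice against DSIC auctions (Theorem~\ref{thm:dsicupper}), while $\Omega(\sqrt n)$ can be necessary against BIC auctions.

\medskip
\noindent\textbf{Independent Result III:} For regular items with finite means, VCG matches the optimal BIC auction with $\lceil\sqrt{\pi n(m-1)/2}\,\rceil+m$ extra bidders (Theorem~\ref{thm:bicupper}).
\medskip

The previous bound was $5\sqrt{nm}+4(m-1)$~\cite{BW19}.

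\subsection{Related Work}

The closest works are~\cite{BW19,DRWX24}, discussed above, and Beyhaghi, Cai, Feng, Li, and Weinberg~\cite{BCFLW25}. The last paper proves an $O(n/\alpha)$ bound for $\alpha$-strongly regular items and shows that it is tight as $m\to\infty$. Our results give the tight bounds for $m\le n$. For regular items with $m\ge n$, the answer is $\Theta(n\ln(2+m/n))$~\cite{FFR18,BW19}. Approximate versions of the question appear in~\cite{FFR18,CS21}. Huang~\cite{Hua26} recently showed that a second-price auction for the grand bundle needs one extra bidder when $n=1$ and the items are regular.

Yao~\cite{Yao17} separated DSIC from BIC revenue for two items with two-point values. Liu, Liu, and Wang~\cite{LLW26} found the optimal DSIC auction for any number of i.i.d.\ two-point items. Their auctions, like ours, discount bundles of items on which no rival has the top value, and~\cite{LLW26} also uses a separate dual solution for each profile of rival bids.

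We use several other existing ideas. The auction in Section~\ref{sec:mixed} is a mixed bundling auction of Jehiel, Meyer-ter-Vehn, and Moldovanu~\cite{JMM07}, who showed that such auctions improve on VCG; we quantify the gain in $n$ and $m$. Our upper bounds use the duality benchmark of~\cite{CDW16,EFFTW17} and the reduction to stochastic dominance of~\cite{BW19}. Comparing a bidder with her best rival on each item goes back to~\cite{Yao15,CDW16}. Section~\ref{sec:bicmhr} takes from~\cite{DRWX24} a top atom of mass $\Theta(1/\sqrt{nm})$ and the idea of favoring bidders who have the top value for another item.

\section{Preliminaries}

There are $n$ additive bidders and $m$ items. The values $v_{ij}\ge0$ are independent, with $v_{ij}\sim F_j$, and $D=\times_jF_j$. A BIC auction is required to be interim individually rational (IR), and a DSIC auction to be ex-post IR. We use the following notation.
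\begin{itemize}
\item $\rev_n(D)$ and $\drev_n(D)$: the supremum revenue of BIC and of DSIC auctions, randomization allowed.
\item $\srev_n(D)$: the revenue from running Myerson's optimal auction on each item.
\item $\vcg_n(D)$: the revenue from running a second-price auction on each item.
\item $z_n$: the minimum of $n$ independent uniform variables on $(0,1)$.
\end{itemize}

We describe a distribution by its nonincreasing quantile function $V$, so that $v_{ij}=V_j(q_{ij})$ with $q_{ij}$ uniform on $(0,1)$. \emph{Small quantiles are high values.} The distribution is \emph{regular} if $qV(q)$ is concave, and the right derivative $\varphi(q)$ of this function is the \emph{virtual value}. It is \emph{$\alpha$-strongly regular}~\cite{CR14} if in addition $\varphi-\alpha V$ is nonincreasing. When there is a density, this says that $x-\frac{1-F(x)}{f(x)}$ has slope at least $\alpha$. As in~\cite{DRWX24}, an atom at the top of the support is allowed.

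\begin{definition}[Competition Complexity]
$\compD_\alpha(n,m)$ is the least integer $c\ge0$ such that $\vcg_{n+c}(D)\ge\drev_n(D)$ for every product $D$ of $m$ $\alpha$-strongly regular distributions. Replacing $\drev_n$ by $\rev_n$ defines $\compB_\alpha(n,m)$.
\end{definition}

For regular distributions with finite means,\footnote{The mean is always finite if $\alpha>0$. On $(0,1/2)$ the function $\alpha V-\varphi$ is bounded above, and $\int_0^{1/2}\varphi\le V(1/2)/2$.} we have~\cite{Mye81,BK96}
\begin{equation}\label{eq:basic}
qV(q)=\int_0^q\varphi,\qquad
\srev_n(D)=\sum_j\E[\varphi_j(z_n)^+],\qquad
\vcg_n\le\srev_n\le\vcg_{n+1}.
\end{equation}

\begin{theorem}[\cite{BW19}]\label{thm:BW}
Let $n\ge m$ and $c=\lceil9\sqrt{nm}\,\rceil$. Every product distribution $D$ satisfies $\srev_{n+c}(D)\ge\rev_n(D)$. If the items are regular, then also $\vcg_{n+c+1}(D)\ge\rev_n(D)$.
\end{theorem}

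\begin{lemma}\label{lem:extra}
If $F$ is regular with finite mean and $\varphi\ge0$, then
\[
\srev_{n+c}(F^m)\le\srev_n(F^m)+cm\,\E\big[z_n(V(z_n)-\varphi(z_n))\big].
\]
\end{lemma}
\begin{proof}
Given $z_n=z$, each new bidder raises an item's largest virtual value by at most $\int_0^z(\varphi(q)-\varphi(z))\,dq=z(V(z)-\varphi(z))$ in expectation.
\end{proof}

\section{Main Result: $\compD_\alpha(n,m)=\Omega(\min\{\sqrt{nm},m/\alpha\})$}

Steps One to Four treat the case where
\[
\kappa:=\tfrac1{100}\min\{\sqrt{n/m},\,1/\alpha\}\ \ge\ 1000 .
\]
Step Five covers the remaining parameters. We have not optimized constants. Two calculations, here and in Section~\ref{sec:upper}, are deferred to Appendix~\ref{app}.

\subsection{Step One: Intuition \& the Distribution}

Set
\[
t=\frac1{10n},\qquad s=\kappa t,\qquad \bar s=1.03s,\qquad S=100,\qquad T=S+1,\qquad P=2S+\frac4\kappa,
\]
and let $F$ have quantile function
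\[
V(q)=S\min\{1,s/q\}^{1-\alpha}+\min\{1,t/q\}^{1-\alpha}.
\]
The top value is $T$, and it has probability $t$. Call a value \emph{large} if it is at least $S-1$. Since $P-T>S-1$,
\begin{equation}\label{eq:large}
\text{two values that sum to at least $P$ are both large.}
\end{equation}

For intuition take $\alpha=0$. With probability $s$, a value is $S+Y/\kappa$ for a truncated Equal Revenue variable $Y\ge1$. Below that range the value falls off quickly. Every item almost surely has a bidder in this range, with virtual value at least $S$, so $S$ acts as the seller's cost for the item. From a bidder who is in the range for two items, item prices earn a profit of at most $2/\kappa$. The pair at price $P$ earns $\frac4\kappa\Pr[Y_1+Y_2\ge4]\ge\frac7{3\kappa}$. Summing the difference over bidders and pairs suggests a gain of order $nm^2s^2/\kappa$, that is, of order $\kappa m^2/n$. An extra bidder is worth only $O(m/n)$.

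\begin{lemma}\label{lem:dist}
The distribution $F$ is $\alpha$-strongly regular, and for $v\sim F$:
\begin{enumerate}
\item[(a)] $\varphi(q)=T$ for $q<t$, and $0\le\varphi(q)\le S+\alpha$ for $q\ge t$;
\item[(b)] $\Pr[v\text{ is large}]\le\bar s$;
\item[(c)] $(y-S)\Pr[v\ge y]\le1.01t$ for every $y$;
\item[(d)] $V(q)\ge S+y/\kappa$ whenever $q\le s/y$ and $y\in\{1,2,3\}$;
\item[(e)] $\srev_{n+c}(F^m)\le\srev_n(F^m)+2cm/n$.
\end{enumerate}
\end{lemma}

\subsection{Step Two: A Deterministic DSIC Auction}

Bids lie in the support of $F$. The \emph{leader} of an item among a set of bidders is its highest bidder in that set, with ties going to the lowest index. When no set is named, we mean all bidders. Let $\beta_{ij}=\max_{h\ne i}v_{hj}$. A bidder \emph{marks} item $j$ if she bids $T$ on it, or if her bids on $j$ and on some other item are both large.

\begin{definition}[The Pair Auction]\leavevmode
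\begin{enumerate}
\item \emph{Item prices.} For bidders $i\ne\ell$ and items $j\ne k$, say that $(i,k)$ \emph{holds $j$ against $\ell$} if no bidder outside $\{i,\ell\}$ marks $j$ or $k$, and
\[
v_{ij}+\min\Big\{v_{ik},\ \max_{h\notin\{i,\ell\}}v_{hk}\Big\}\ge P .
\]
Bidder $\ell$'s price for $j$ is $r_{\ell j}=T$ if some $(i,k)$ holds $j$ against her, and $r_{\ell j}=\beta_{\ell j}$ otherwise.

\item \emph{Pairs.} The pair $\{j,k\}$ is \emph{offered} to $i$ if no other bidder marks $j$ or $k$, and the two items have different leaders among the bidders other than $i$. Let
\[
g_i(B)=\sum_{j\in B}\min\{v_{ij},r_{ij}\}-P .
\]
If some offered pair has $g_i(B)\ge0$, then $i$ buys, at price $P$, the lexicographically first offered pair that maximizes $g_i$.

\item \emph{Single items.} Let $y_{ij}=1$ if $i$ is the leader of $j$ and $v_{ij}\ge r_{ij}$, and $y_{ij}=0$ otherwise. Bidder $i$ also buys, at price $r_{ij}$, each item $j$ with $y_{ij}=1$ that is not in a pair she bought.
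\end{enumerate}
\end{definition}

By~\eqref{eq:large}, a bidder who holds $j$ against someone marks $j$. Hence
\begin{equation}\label{eq:offered}
r_{ij}=\beta_{ij}\quad\text{whenever $j$ belongs to a pair offered to $i$.}
\end{equation}

\begin{lemma}
The Pair Auction is DSIC and ex-post IR, and it allocates each item at most once.
\end{lemma}
\begin{proof}
Bidder $i$'s item prices and offered pairs depend only on the other bids. Consider the menu that lets her buy any items at prices $r_{ij}$, together with at most one offered pair at price $P$. Without a pair, her best utility is $\sum_j(v_{ij}-r_{ij})^+\ge0$. The choice $y_i$ attains it, because $v_{ij}>r_{ij}\ge\beta_{ij}$ makes her the leader of $j$. Taking the pair $B$ changes her best utility by exactly $g_i(B)$. So a truthful bid gives her a best option from this menu, which proves DSIC and IR.

An item that is not sold in a pair can go only to its leader. Suppose instead that $i$ buys $\{j,k\}$. By~\eqref{eq:large} she marks $j$, so nobody else is offered a pair containing $j$. It remains to consider a leader $\ell\ne i$ of $j$. Since the pair is offered to $i$, bidder $\ell$ is not the leader of $k$ among the bidders other than $i$. Thus $\max_{h\notin\{i,\ell\}}v_{hk}=\beta_{ik}=r_{ik}$, and $g_i(\{j,k\})\ge0$ implies that $(i,k)$ holds $j$ against $\ell$. As $\ell$ does not mark $j$, we get $v_{\ell j}<T=r_{\ell j}$, so she does not buy $j$.
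\end{proof}

\subsection{Step Three: Comparing the Pair Auction to Selling Separately}

Fix a bidder $i$ and a pair $B=\{j,k\}$. Let $E_j$ be the event that the leader $\ell$ of $j$ is not $i$, that $v_{\ell j}<T$, and that $(i,k)$ holds $j$ against $\ell$. Define $E_k$ symmetrically, and put
\[
X_{i,B}=\one[i\text{ buys }B]\Big(P-\sum_{j\in B}r_{ij}y_{ij}\Big)-(S+\alpha)\sum_{j\in B}\one[E_j].
\]

\begin{lemma}\label{lem:account}
The revenue of the Pair Auction is at least $\srev_n(F^m)+\sum_{i,B}\E[X_{i,B}]$.
\end{lemma}
\begin{proof}
The total payment is
\[
\sum_{i,j}r_{ij}y_{ij}+\sum_{i,B}\one[i\text{ buys }B]\Big(P-\sum_{j\in B}r_{ij}y_{ij}\Big).
\]
Given the other bids, the event $y_{ij}=1$ is either empty or equal to $\{v_{ij}\ge r_{ij}\}$, up to a null set. So $\E[r_{ij}y_{ij}]=\E[\varphi(q_{ij})y_{ij}]$ by~\eqref{eq:basic}. Meanwhile $\srev_n(F^m)$ is the expected sum of the leaders' virtual values. The leader $\ell$ of $j$ has $y_{\ell j}=0$ only if $v_{\ell j}<T$ and some $(i,k)$ holds $j$ against her. Her virtual value is then at most $S+\alpha$, and this amount is subtracted in $X_{i,\{j,k\}}$.
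\end{proof}

\subsection{Step Four: The Gain from Each Pair}

\begin{lemma}\label{lem:gain}
$\E[X_{i,B}]\ge st/8$ for every bidder $i$ and pair $B$.
\end{lemma}
\begin{proof}
Take $B=\{1,2\}$ and write $X=X_{i,B}$. For $j\in B$, let $\ell_j$ be the leader of $j$ among the bidders other than $i$. Let $G$ be the event that
\begin{enumerate}
\item[(i)] bidder $i$ has no large value outside $B$;
\item[(ii)] for each $j\in B$, bidder $\ell_j$ has no large value for an item other than $j$;
\item[(iii)] for each $j\in B$, $\beta_{ij}\ge S+3/\kappa$.
\end{enumerate}
Let $O$ be the event that no bidder other than $i$ marks an item of $B$. Neither event depends on $(v_{i1},v_{i2})$. The identity of $\ell_j$ depends only on the values for item $j$. So Lemma~\ref{lem:dist}(b,d), with $m\kappa^2/n\le10^{-4}$ and $\kappa\ge1000$, gives
\[
\Pr[G^c]\le3m\bar s+2(1-s/3)^{n-1}\le\frac{0.31\,m\kappa}{n}+2e^{-\kappa/40}\le\frac{10^{-4}}\kappa,
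\qquad
\Pr[O^c]\le2n(t+m\bar s^2)\le0.21 .
\]
In particular $\Pr[G\cap O]\ge3/4$.

\emph{Outside $G$.} We always have $X\ge-2-2(S+\alpha)\ge-203$. By~\eqref{eq:large}, $X=0$ unless $v_{i1}$ and $v_{i2}$ are both large. Since $s/\kappa=t$,
\begin{equation}\label{eq:bad}
\E[X\one_{G^c}]\ge-203\,\bar s^2\cdot10^{-4}/\kappa\ge-0.03\,st .
\end{equation}

\emph{On $G$.} Conditions (ii) and (iii) force $\ell_1\ne\ell_2$, so $B$ is offered to $i$ exactly when $O$ occurs. By (i) and~\eqref{eq:large}, every other pair has $g_i<0$. Using~\eqref{eq:offered}, we conclude that $i$ buys $B$ exactly when $O$ occurs and
\begin{equation}\label{eq:buy}
\min\{v_{i1},\beta_{i1}\}+\min\{v_{i2},\beta_{i2}\}\ge P .
\end{equation}

Suppose that $E_1$ occurs as well as $G$. The leader of item $1$ is then $\ell_1$. She marks nothing, by (ii) and because her value for item $1$ is below $T$. No bidder outside $\{i,\ell_1\}$ marks an item of $B$ either, so $O$ occurs. Moreover $v_{i1}\le\beta_{i1}$ and $\max_{h\notin\{i,\ell_1\}}v_{h2}=\beta_{i2}$, so the inequality in the definition of holding is~\eqref{eq:buy}. Thus $i$ buys $B$, and $y_{i1}=0$. The same holds for $E_2$. Consequently, on $G$,
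\begin{equation}\label{eq:good}
X\ge\one[i\text{ buys }B]\Big(\frac4\kappa-2\alpha-\sum_{j\in B}(\beta_{ij}-S)\one[v_{ij}\ge\beta_{ij}]\Big).
\end{equation}

The right side is zero on $G\setminus O$. Now fix all values except $v_{i1},v_{i2}$ so that $G\cap O$ occurs. By (iii) and Lemma~\ref{lem:dist}(d), condition~\eqref{eq:buy} holds whenever $(q_{i1},q_{i2})$ lies in
\[
\big([0,s/3]\times[0,s]\big)\ \cup\ \big([0,s]\times[0,s/3]\big)\ \cup\ [0,s/2]^2,
\]
a set of area $7s^2/12$. A purchase requires both values to be large. So by Lemma~\ref{lem:dist}(b,c), each of the two terms of the sum in~\eqref{eq:good} contributes at most $1.01t\bar s$ in expectation. As $\alpha\le1/(100\kappa)$, the conditional expectation of $X$ is at least
\[
\frac{3.98}{\kappa}\cdot\frac{7s^2}{12}-2.02\,t\bar s\ \ge\ 0.24\,st .
\]
Together with~\eqref{eq:bad}, this gives $\E[X]\ge(\frac34\cdot0.24-0.03)st\ge st/8$.
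\end{proof}

\begin{theorem}\label{thm:pair}
If $\kappa\ge1000$, the Pair Auction earns at least
\[
\srev_n(F^m)+\frac{\kappa\,m(m-1)}{1600\,n}.
\]
Hence neither VCG nor selling separately matches it with fewer than $\kappa(m-1)/3200$ extra bidders.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:gain} to the $n\binom m2$ terms in Lemma~\ref{lem:account}, using $st=\kappa/(100n^2)$. The second claim follows from Lemma~\ref{lem:dist}(e).
\end{proof}

\begin{corollary}\label{cor:ratio}
For $m\ge2$ and $n\ge10^{10}m$, the supremum of $\rev_n(D)/\srev_n(D)$ over product distributions with $0<\srev_n(D)<\infty$ is $1+\Theta(\sqrt{m/n})$. The lower bound holds for deterministic DSIC auctions and i.i.d.\ regular items.
\end{corollary}
\begin{proof}
For the lower bound, take $\alpha=0$ in Theorem~\ref{thm:pair} and use $\srev_n(F^m)\le101m$. For the upper bound, combine Theorem~\ref{thm:BW} with $\srev_{n+c}\le(1+c/n)\srev_n$. This inequality holds because a seller with $n$ bidders can simulate $c$ more and run a symmetric optimal auction.
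\end{proof}

\subsection{Step Five: $\Omega(m)$ Bidders for MHR Items}\label{sec:mixed}

If $\kappa<1000$, the bound we want is $\Omega(m)$. We prove this for MHR items, which are $\alpha$-strongly regular for every $\alpha\in[0,1]$. Let each value be $1$ plus a standard exponential variable. Then $\varphi=V-1\ge0$ and $\srev_n=mH_n$, where $H_n$ is the harmonic number.

\begin{lemma}\label{lem:mixed}
For these values and $2\le m\le n/200$, a deterministic DSIC auction earns at least $mH_n+\frac{m(m-1)}{500n}$.
\end{lemma}
\begin{proof}
Let $\delta=1/100$. Allocate all items so as to maximize the welfare minus $\delta$ times the number of bidders who receive something. Let $W_{-i}(C)$ be the optimum of this objective when the item set $C$ is allocated to the bidders other than $i$. If $i$ receives $A$, she pays
\[
p_i(A)=W_{-i}([m])-W_{-i}([m]\setminus A)+\delta\one[A\ne\emptyset].
\]
Her set maximizes $\sum_{j\in A}v_{ij}-p_i(A)$ and $p_i(\emptyset)=0$, so the auction is DSIC and IR. Adding an item $j$ to $C$ raises $W_{-i}(C)$ by an amount in $[\beta_{ij}-\delta,\beta_{ij}]$. Therefore $p_i(\{j\})\ge\beta_{ij}$, and every marginal price of $j$ lies in $[\beta_{ij}-\delta,\beta_{ij}+\delta]$.

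Fix $i$. Let $A$ be her set and $u$ her utility, and let $\Delta_j\ge0$ be the drop in $u$ when $v_{ij}$ is lowered to $1$. Define
\[
Y_i=\sum_j\Delta_j-u-\sum_{j\in A}(\beta_{ij}-v_{ij})^+ .
\]
The derivative of $u$ in $v_{ij}$ is $\one[j\in A]$ almost everywhere, and the hazard rate is $1$. Hence $\E[\Delta_j]=\Pr[j\in A]$, and these terms sum to $m$ over all bidders and items. The last term of $Y_i$, summed over bidders, is the welfare lost relative to the efficient allocation. The efficient welfare has expectation $m(1+H_n)$, so the revenue is $mH_n+\sum_i\E[Y_i]$.

Call $j$ \emph{near} for $i$ if $v_{ij}\ge\beta_{ij}-\delta$. These events are independent across items, and each has probability at most $e^\delta\E[e^{1-\beta_{ij}}]=e^\delta/n$. Let $N$ count them. Only near items can belong to $A$. If $N=0$ then $Y_i=0$. If $j$ is the only near item, then $p_i(\{j\})\ge\beta_{ij}\ge1$ gives $\Delta_j=u$ and no lost welfare, so again $Y_i=0$. In general $\Delta_j\ge v_{ij}-\beta_{ij}-\delta$ and $u\le\sum_{j\in A}(v_{ij}-\beta_{ij}+\delta)$, so $Y_i\ge-3\delta N$. In all cases, then, $Y_i\ge-6\delta\binom N2$.

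Call $\{j,k\}$ \emph{isolated} if $i$ has the highest value for both items, the two runners-up are different bidders, each runner-up exceeds the third highest value by more than $\delta$, and no further item is near for $i$ or for either runner-up. The gap between the second and third highest values is exponential with rate $2$, independently of the bidders' ranks. As $n\ge200m\ge400$, a given pair is isolated with probability at least
\[
\frac{e^{-4\delta}}{n^2}\Big(1-\frac1{n-1}\Big)\Big(1-\frac{3me^\delta}n\Big)\ge\frac{0.94}{n^2}.
\]

Suppose that $\{j,k\}$ is isolated, so $N=2$ and no other pair is isolated. An allocation attaining $W_{-i}(C)$ gives every item to a bidder within $\delta$ of its highest value among the bidders other than $i$. So $j$ and $k$, when in $C$, go to their runners-up, who receive nothing else. It follows that
\[
p_i(\{j\})=\beta_{ij},\qquad p_i(\{k\})=\beta_{ik},\qquad p_i(\{j,k\})=\beta_{ij}+\beta_{ik}-\delta .
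\]
Also $\beta_{ij},\beta_{ik}>1+\delta$, so neither item is near at value $1$. Writing $d_j=v_{ij}-\beta_{ij}$ and $d_k=v_{ik}-\beta_{ik}$, we get $u=d_j+d_k+\delta$, $\Delta_j=d_j+\delta$ and $\Delta_k=d_k+\delta$. Thus $Y_i=\delta$.

We have shown that $Y_i\ge7\delta\,\one[\text{some pair is isolated}]-6\delta\binom N2$. Therefore
\[
\E[Y_i]\ge\frac{\delta}{n^2}\binom m2\big(7\cdot0.94-6e^{2\delta}\big)\ge\frac{m(m-1)}{500n^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:mhr}
$\compD_1(n,m)=\Omega(m)$ for all $n\ge m\ge2$.
\end{corollary}
\begin{proof}
If $m\ge400$, apply Lemma~\ref{lem:mixed} to $\lfloor m/200\rfloor$ items and sell the rest by second-price auctions. The revenue is $mH_n+\Omega(m^2/n)$, whereas $\srev_{n+c}\le mH_n+cm/n$. If $m<400$, it is enough that one extra bidder is needed. This holds for unshifted exponential values, where a reserve price strictly improves on VCG.
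\end{proof}

Theorem~\ref{thm:pair} and Corollary~\ref{cor:mhr} prove the lower bound in the Main Result.

\section{Further Preliminaries: A Weighted Benchmark}

Both of our upper bounds start from the following form of the bound of~\cite{CDW16,EFFTW17}. We include the short proof.

\begin{lemma}\label{lem:bench}
Let the items be regular with finite means, and fix weights $b_1,\dots,b_m>0$. Call the item minimizing $q_j/b_j$ the \emph{favorite}. Put $\Phi_j=\varphi_j(q_j)$ for the favorite and $\Phi_j=V_j(q_j)$ for all other items. Then every truthful IR single-bidder mechanism, with allocation $x$ and payment $p$, satisfies $\E[p]\le\sum_j\E[x_j\Phi_j]$.
\end{lemma}
\begin{proof}
Let $u=\sum_jx_jV_j-p$. Fix $j$ and $q_{-j}$. Item $j$ is the favorite for $q_j$ in an interval $(0,\sigma)$. On this interval, truthfulness and IR give $u(q_j)\ge\int_{q_j}^\sigma x_j(y)(-V_j'(y))\,dy$. Integrating and using $-yV_j'(y)=V_j(y)-\varphi_j(y)$ yields $\int_0^\sigma u\ge\int_0^\sigma x_j(V_j-\varphi_j)$. Average over $q_{-j}$ and sum over $j$.
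\end{proof}

Strong regularity enters through the next lemma, a form of the bound on the monopoly quantile in~\cite{CR14}. Let $K=\alpha^{-1/(1-\alpha)}$ for $0<\alpha<1$, and $K=e$ for $\alpha=1$. Since $\alpha\ln(1/\alpha)\le1-\alpha$, we have $1<K\le e/\alpha$.

\begin{lemma}\label{lem:K}
If the distribution is $\alpha$-strongly regular with $\alpha>0$, and $0<Kb\le q<1$, then $V(q)\le\varphi(b)$.
\end{lemma}
\begin{proof}
Let $g(y)=V(y)-\varphi(b)$. For almost every $y>b$ we have $(yg)'=\varphi(y)-\varphi(b)\le\alpha(g(y)-g(b))$, and hence $(y^{1-\alpha}g)'\le-\alpha g(b)y^{-\alpha}$. Integrate from $b$ to $Kb$. Because $\alpha\int_1^Ky^{-\alpha}dy=1$, this gives $g(Kb)\le0$, and $g$ is nonincreasing.
\end{proof}

\section{Upper Bound: $\compD_\alpha(n,m)=O(m/\alpha)$}\label{sec:upper}

The theorem of this section, together with Theorem~\ref{thm:BW}, completes the proof of the Main Result. It uses one elementary estimate.

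\begin{lemma}\label{lem:integral}
For $0<\tau<\sigma\le1$, \ $\displaystyle\frac1\sigma\int_\tau^\sigma q\ln\frac q{q-\tau}\,dq\le2(1-\tau)\ln\frac1{1-\tau}$.
\end{lemma}

\begin{theorem}\label{thm:dsicupper}
Let $n\ge2$, let the items be $\alpha$-strongly regular with $\alpha>0$, and let $c=\lceil2K(m-1)\rceil$. Then $\srev_{n+c}(D)\ge\drev_n(D)$. In particular,
\[
\compD_\alpha(n,m)\le\lceil2e(m-1)/\alpha\rceil+1 .
\]
\end{theorem}
\begin{proof}
Once the quantiles of the other bidders are fixed, a DSIC auction is a truthful IR mechanism for bidder $i$. We may therefore apply Lemma~\ref{lem:bench} with the weights $b_{ij}=\min_{h\ne i}q_{hj}$. This is the only use of dominant strategies. Summing over bidders gives
\begin{equation}\label{eq:dbench}
\drev_n(D)\le\sum_j\E\big[\max_i\Phi_{ij}^+\big].
\end{equation}

Fix an item $j$ and drop it from the notation. Let $M$ be the set of bidders $i$ whose favorite is not $j$ and who have $q_i<Kb_i$. If item $k\ne j$ is the favorite of $i$, then $q_{ik}\le b_{ik}q_i/b_i$. Since $\E[b_{ik}]=1/n$,
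\begin{equation}\label{eq:M}
\Pr[i\in M\mid q_1,\dots,q_n]\le\frac{(m-1)q_i}{nb_i}\,\one[q_i<Kb_i].
\end{equation}

Draw fresh independent uniform variables $U_i$ on $(0,1)$, and let $Q$ be the minimum of $q_1,\dots,q_n$ and of $U_iq_i$ for $i\in M$. We claim that $\Phi_i\le\E_U[\varphi(Q)^+]$ for every $i$. If $j$ is the favorite of $i$, then $\Phi_i=\varphi(q_i)$. If $i\in M$, then $\Phi_i=V(q_i)=\E_U[\varphi(U_iq_i)]$ by~\eqref{eq:basic}. Otherwise $\Phi_i=V(q_i)\le\varphi(b_i)$ by Lemma~\ref{lem:K}. In each case the claim follows because $\varphi$ is nonincreasing. So item $j$ contributes at most $\E[\varphi(Q)^+]$ to~\eqref{eq:dbench}.

By~\eqref{eq:basic}, it now suffices to prove that $\Pr[Q>\tau]\ge(1-\tau)^{n+c}=\Pr[z_{n+c}>\tau]$ for all $\tau\in(0,1)$. Let $A$ be the event that all $q_i$ exceed $\tau$. By Jensen's inequality,
\[
\Pr[Q>\tau]=(1-\tau)^n\,\E\Big[\prod_{i\in M}\Big(1-\frac\tau{q_i}\Big)\,\Big|\,A\Big]
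\ge(1-\tau)^n\exp\Big(-\sum_i\E\Big[\one[i\in M]\ln\frac{q_i}{q_i-\tau}\,\Big|\,A\Big]\Big).
\]
Given $A$ and $b_i$, the quantile $q_i$ is uniform on $(\tau,1)$. Put $\sigma=\min\{1,Kb_i\}$, so that $\sigma>\tau$ and $1/b_i\le K/\sigma$. By~\eqref{eq:M} and Lemma~\ref{lem:integral},
\[
\E\Big[\one[i\in M]\ln\frac{q_i}{q_i-\tau}\,\Big|\,A,b_i\Big]
\le\frac{K(m-1)}{n(1-\tau)\sigma}\int_\tau^\sigma q\ln\frac q{q-\tau}\,dq
\le\frac{2K(m-1)}n\ln\frac1{1-\tau}.
\]
Summing over $i$ gives $\Pr[Q>\tau]\ge(1-\tau)^{n+2K(m-1)}$, as required. The bound on $\compD_\alpha$ follows from $\srev_{n+c}\le\vcg_{n+c+1}$.
\end{proof}

\section{Bayesian Auctions: $\compB_\alpha(n,m)=\Theta(\sqrt{nm})$ for Every $\alpha$}

\subsection{Lower Bound for MHR Items}\label{sec:bicmhr}

Theorem~\ref{thm:dsicupper} has no analogue for BIC auctions.

\begin{theorem}\label{thm:bicmhr}
For $m\ge2$ and $n\ge10^5m$, we have $\compB_1(n,m)\ge\sqrt{nm}/50$. Hence $\compB_1(n,m)=\Omega(\sqrt{nm})$ for all $n\ge m\ge2$.
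\end{theorem}
\begin{proof}
The second claim follows from the first and Corollary~\ref{cor:mhr}. For the first, we reset the parameters to
\[
t=\frac{10}{\sqrt{nm}},\qquad T=1+\ln\frac1t,\qquad\theta=\frac1{10},\qquad s=e^\theta t,\qquad\rho=(1-t)^n,
\]
so that $ms\le0.04$. Let $F$ be the law of $1$ plus a standard exponential variable, truncated at $T$. A value equals $T$ with probability $t$ and is at least $T-\theta$ with probability $s$. We have $V(q)-\varphi(q)=\one[q\ge t]$, so $F$ is MHR and $\varphi\ge0$. Let $W$ be the expected optimal welfare with $n$ bidders. By~\eqref{eq:basic} and Lemma~\ref{lem:extra},
\begin{equation}\label{eq:srevmhr}
\srev_{n+c}(F^m)\le W-m\rho+cm\rho\,(t+1/n)\le W-m\rho\,(1-1.1ct).
\end{equation}

\emph{The auction.} A bidder's \emph{pair} consists of her two highest-valued items, with ties broken lexicographically. She is \emph{active} if these two values sum to at least $2T-\theta$, in which case both are at least $T-\theta$. For each item $j$, put each bidder in the first class that applies:
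\begin{enumerate}
\item her value for $j$ is $T$;
\item she is active and $j$ is in her pair;
\item her value for $j$ is at least $T-\theta$;
\item all remaining bidders.
\end{enumerate}
The item goes to the first nonempty class. Within classes 1--3 the winner is uniformly random, and within class 4 she is the highest bidder. Let $\mu_r$ be the probability of class $r$, and for $r\le3$ let $a_r$ be the interim winning probability in that class. These numbers do not depend on $j$, and $a_1\ge a_2\ge a_3\ge(1-s)^{n-1}$. Let $\pi(v)$ be the interim allocation vector of type $v\in[1,T]^m$.

\emph{Payments and incentives.} Let $h(y)=F(y)^{n-1}$ for $y<T-\theta$, and $h(y)=a_3$ otherwise. Since $h$ is nondecreasing, the function
\[
u(v)=\sum_j\int_1^{v_j}h(y)\,dy+(a_2-a_3)\max_{j\ne k}\,(v_j+v_k-2T+\theta)^+
\]
is convex and nonnegative. One subgradient at $v$ has $j$th coordinate
\[
h(v_j)+(a_2-a_3)\one[v\text{ is active and $j$ is in its pair}].
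\]
This equals $\pi_j(v)$ if $v_j<T$, and is at most $a_1=\pi_j(v)$ if $v_j=T$. No value exceeds $T$, so $u(w)\ge u(v)+\pi(v)\cdot(w-v)$ for all types $v,w$. Charging $v\cdot\pi(v)-u(v)$ for the report $v$ therefore gives a BIC and interim IR auction with interim utility $u$.

\emph{Revenue.} An item is allocated inefficiently only if nobody values it at $T$, and the loss is then at most $\theta$. So the welfare is at least $W-0.1m\rho$. It remains to bound the total utility $n\E[u]$.

A bidder is in class 2 for $j$ if $v_j\in[T-\theta,T)$, one other value is $T$, and the rest are below $T-\theta$. Conversely, class 2 requires $v_j\in[T-\theta,T)$ and another value of at least $T-\theta$. Hence
\[
0.96\,\theta(m-1)t^2\le(s-t)(m-1)t(1-s)^{m-2}\le\mu_2\le(s-t)ms\le(s-t)/2 .
\]
It follows that $n\mu_2\ge4.8$. Since $\mu_2+\mu_3=s-t$, also $s-t\le2\mu_3$. The hazard rate below $T$ is $1$, so
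\[
n\,\E\int_1^{v_j}h=(1-s)^n+na_3(s-t)\le2\big((1-s)^n+na_3\mu_3\big)=2(1-t-\mu_2)^n\le2\rho e^{-4.8}\le0.02\rho .
\]
The second equality computes in two ways the probability that the winner is in class 3 or 4. Next, $na_2\mu_2$ is the probability that the winner is in class 2, which is at most $\rho$. So the second term of $u$ contributes at most
\[
na_2\,\theta\binom m2s^2\le\frac{\rho\,\theta\binom m2e^{2\theta}t^2}{0.96\,\theta(m-1)t^2}\le0.64\,m\rho
\]
to $n\E[u]$. The revenue is thus at least $W-0.76m\rho$. By~\eqref{eq:srevmhr}, matching it requires $1.1ct\ge0.24$, and so $c\ge\sqrt{nm}/50$.
\end{proof}

\subsection{A Sharper Upper Bound}

Like~\cite{EFFTW17,BW19}, we reuse bidders' quantiles for other items as the quantiles of extra bidders. The improvement comes from letting the number of reused quantiles be random.

\begin{theorem}\label{thm:bicupper}
Let the $m\ge2$ items be regular with finite means, and let $c=\lceil\sqrt{\pi n(m-1)/2}\,\rceil+m-1$. Then $\vcg_{n+c+1}(D)\ge\srev_{n+c}(D)\ge\rev_n(D)$.
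\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:bench} with equal weights to each bidder's interim mechanism. This gives $\rev_n(D)\le\sum_j\E[\max_i\Phi_{ij}^+]$. Fix $j$, put $d=m-1$, and order the bidders so that their quantiles for $j$ are $q_{(1)}<\dots<q_{(n)}$. Let \emph{block $r$} consist of the other $d$ quantiles of the $r$th bidder. The entries of the blocks are i.i.d.\ uniform and independent of the quantiles for $j$. Say that $r$ \emph{fails} if block $r$ has an entry below $q_{(r)}$, that is, if $j$ is not this bidder's favorite. Let $J$ be the first index that fails, or $n$ if none does. Let $Q$ be the minimum of $q_{(1)}$ and all entries of the first $J$ blocks.

If no index fails, then $\max_i\Phi_i^+=\varphi(q_{(1)})^+\le\varphi(Q)^+$. Otherwise $\max_i\Phi_i^+\le\max\{\varphi(q_{(1)})^+,V(q_{(J)})\}$. Condition on the quantiles for $j$, on $J$, and on the failure of $J$. The first entry of block $J$ that lies below $q_{(J)}$ is uniform on $(0,q_{(J)})$. By~\eqref{eq:basic}, the conditional expectation of $\varphi(Q)^+$ is then at least $V(q_{(J)})$, and it is also at least $\varphi(q_{(1)})^+$. Hence $\E[\max_i\Phi_i^+]\le\E[\varphi(Q)^+]$.

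The event $J=k$ depends only on the relative order of $n+kd$ i.i.d.\ variables, namely the quantiles for $j$ and the first $k$ blocks. It is therefore independent of their minimum, and
\[
\Pr[Q>\tau]=\E\big[(1-\tau)^{n+dJ}\big]\ge(1-\tau)^{n+d\,\E[J]} .
\]
As in Theorem~\ref{thm:dsicupper}, it suffices to show that $d\,\E[J]\le c$.

Let $1\le k<n$. For $J>k$, the smallest of these $n+kd$ variables must be a quantile for $j$. If it is, index $1$ does not fail. We may then delete that quantile and block $1$, and the remaining variables are still in uniformly random order. Repeating this argument and writing $\lambda=n/d$, we get
\[
\Pr[J>k]=\prod_{r=0}^{k-1}\frac{n-r}{n-r+(k-r)d}\le\prod_{r=1}^k\frac\lambda{\lambda+r}
=\lambda\int_0^1(1-x)^\lambda\frac{(\lambda x)^{k-1}}{(k-1)!}\,dx ,
\]
where the last step is the Beta integral. Summing over $k$ and using $(1-x)e^x\le e^{-x^2/2}$ gives $\E[J]\le1+\lambda\int_0^\infty e^{-\lambda x^2/2}dx=1+\sqrt{\pi\lambda/2}$. Thus $d\,\E[J]\le d+\sqrt{\pi nd/2}\le c$.
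\end{proof}

\section{Conclusion}

For $n\ge m\ge2$, the competition complexity is now known up to constant factors for both notions of truthfulness and every degree of strong regularity:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
 & regular & $\alpha$-strongly regular & MHR\\\hline
BIC & $\Theta(\sqrt{nm})$~\cite{BW19,DRWX24} & $\Theta(\sqrt{nm})$ & $\Theta(\sqrt{nm})$\\
DSIC & $\Theta(\sqrt{nm})$ & $\Theta(\min\{\sqrt{nm},m/\alpha\})$ & $\Theta(m)$
\end{tabular}
\end{center}
We leave two questions open.
\begin{itemize}
\item What are the leading constants for regular items, and do they differ between BIC and DSIC? The constants in our lower bounds are far below $\sqrt{\pi/2}$.
\item Our $\Omega(\sqrt{nm})$ instances, like that of~\cite{DRWX24}, change with $n$. How fast can the number of extra bidders grow for a single fixed distribution?
\end{itemize}

\appendix
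\section{Deferred Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
Note that $\alpha\le1/(100\kappa)\le10^{-5}$. The function $qV(q)$ is continuous, and differentiating it gives
\[
\varphi(q)=\begin{cases}
T & q<t,\\
S+\alpha(t/q)^{1-\alpha} & t\le q<s,\\
\alpha V(q) & q\ge s.
\end{cases}
\]
On these intervals $\varphi-\alpha V$ equals $(1-\alpha)T$, $(1-\alpha)S$ and $0$, respectively. So $\varphi-\alpha V$ and $\varphi$ are nonincreasing. This proves strong regularity and (a).

(b) For $q\ge s$ we have $V(q)\le T(s/q)^{1-\alpha}$. A large value therefore has $q\le s(101/99)^{1/(1-\alpha)}\le1.03s$.

(c) It suffices to bound $q(V(q)-S)$. Its derivative $\varphi-S$ is nonnegative before $s$ and negative after $s$. Its maximum is thus $s\kappa^{\alpha-1}=t\kappa^\alpha\le t\kappa^{1/(100\kappa)}\le1.01t$.

(d) For $q\le s/y$ we have $V(q)-S\ge\min\{1,t/q\}\ge y/\kappa$.

(e) We have $V(q)-\varphi(q)\le1+S\one[q\ge s]$, and $ns=\kappa/10\ge100$. Hence
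\[
\E\big[z_n(V(z_n)-\varphi(z_n))\big]\le\frac1n+S(1-s)^n\Big(s+\frac1n\Big)\le\frac{1+100e^{-ns}(ns+1)}n\le\frac2n .
\]
Now apply Lemma~\ref{lem:extra}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Let $L=\ln\frac\sigma{\sigma-\tau}$, so that $\tau\le\sigma L$. Integrating by parts, with $(q^2-\tau^2)/2$ as the antiderivative of $q$, gives
\[
\int_\tau^\sigma q\ln\frac q{q-\tau}\,dq=\frac{\sigma^2-\tau^2}2L+\int_\tau^\sigma\frac{\tau(q+\tau)}{2q}\,dq
\le\sigma(\sigma-\tau)L+\tau(\sigma-\tau)\le2\sigma(\sigma-\tau)L .
\]
The function $y\ln(1+\tau/y)$ increases with $y$. Comparing $y=\sigma-\tau$ with $y=1-\tau$ shows that $(\sigma-\tau)L\le(1-\tau)\ln\frac1{1-\tau}$.
\end{proof}

\end{document}
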